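\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmd}[thm]{Reminder}
\newtheorem{rmds}[thm]{Reminders}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\nd}{end}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\anch}{anch}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\Spec}{Spec}
\def\Z{\mathbb Z}
\def\X{\mathbb X}
\def\nn{\mathbb N_0}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fc{\mathfrak c}
\def\fp{\mathfrak p}
\def\ba{\mathbf a}
\def\bd{\mathbf d}
\def\bm{\mathbf m}
\def\bn{\mathbf n}
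\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\sVar{{}^*\!\operatorname{Var}}
\def\lra{\longrightarrow}

\begin{document}

\title[SUPPORTING DEGREES, TRUNCATIONS AND KOSZUL COMPLEXES]{SUPPORTING DEGREES
OF LOCAL COHOMOLOGY MODULES VIA TRUNCATIONS AND KOSZUL COMPLEXES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2008, M. P. Brodmann and R. Y. Sharp proved two principal results about the
degrees in which the local cohomology of a finitely generated multi-graded
module can be non-zero. One determines the ends of these modules from the
minimal graded-injective resolution. The other, which extends a theorem of
T. Marley, expresses Faltings' finiteness dimension in terms of supporting
degrees.

This paper gives short proofs of both. The first is read off from the lowest
non-zero term of a truncated resolution, and the second from a surjection
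defined by a Koszul complex. The proofs also apply to non-standard gradings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}

The aim of this paper is to simplify the proofs of the main results of
M. P. Brodmann and R. Y. Sharp \cite{BS} on multi-graded local cohomology.
Let $R=\bigoplus_{\bn\in\nn^r}R_{\bn}$ be a standard multi-graded commutative
Noetherian ring, $\fb$ a graded ideal, and $M$ a finitely generated
$\Z^r$-graded $R$-module. The results concern the \emph{supporting degrees} of
the modules $H^i_{\fb}(M)$, that is, the $\bn\in\Z^r$ with
$H^i_{\fb}(M)_{\bn}\neq0$.

The first, \cite[Theorem 3.6]{BS}, extends singly-graded work of Sharp
\cite{Sharp}. It compares three sets: the supporting degrees of
$H^0_{\fb}(M),\ldots,H^j_{\fb}(M)$; those of the $\fb$-torsion in terms
$0,\ldots,j$ of the minimal graded-injective resolution of $M$; and the anchor
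points, up to level $j$, of the graded primes containing $\fb$. After projection
to the coordinates called the directions of $\fb$, these sets have the same
maximal elements. The proof in \cite{BS} decomposes the resolution into
indecomposable summands, analyses these, identifies anchor points with their
shifts, and proceeds by induction on $j$. In \S\ref{ends} we truncate the
resolution and choose one element of its lowest surviving term. That element
gives both a local cohomology class and an anchor point, so that no
decomposition is needed. In \S\ref{van} we deduce the vanishing theorem
\cite[Theorem 4.2]{BS}, with a bound independent of $\fb$.

The second, \cite[Proposition 5.18 and Theorem 5.21]{BS}, extends a theorem of
T. Marley \cite[Proposition 2.3]{Marley}, which in turn builds on N. V. Trung
and S. Ikeda \cite[Lemma 2.2]{TI}. Its content is that, for $\bm\in\nn^r$ and
$f\in\nn$,
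\[
R_{\bm}\subseteq\sqrt{(0:_RH^i_{\fb}(M))}\quad\text{for all }i<f
\]
if and only if the supporting degrees of these $H^i_{\fb}(M)$ lie on finitely
many hyperplanes $n_k=c$ with $m_k\neq0$. The proof in \cite{BS} is an induction
on $f$, in which one factors out torsion and then a non-zero-divisor found by
prime avoidance. It rests on six lemmas \cite[5.7 and 5.10--5.14]{BS}, one of
which is a further induction with Mayer--Vietoris sequences. G. Colom\'e-Nin and
J. Elias \cite[Theorem 2.8]{CE} treated the graded maximal ideal of an
almost-standard ring by adapting Marley's argument. In \S\ref{fin} we observe
instead that the modules in question are all quotients of the local cohomology
of a single Koszul complex on $M$. The cohomology of that Koszul complex is
finitely generated, and a prime filtration of it displays the hyperplanes.

Several of the devices used are not new. The appeal to essential extensions in
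Lemma \ref{trunc} comes from \cite{Sharp} and \cite{BS}. Passing to the lowest
non-zero term is familiar from the description of grade by minimal injective
resolutions; M. Aghapournahr and L. Melkersson \cite{AM} give related results for
Serre classes. Lemma \ref{kos} is a variation on the usual calculations with
iterated Koszul complexes (compare \cite[Lemma 5.11]{BIK}), and Koszul--\v Cech
double complexes are used to compare multi-graded supports by M. Chardin and
R. Holanda \cite{CH}. The counting argument for the easier half of Theorem
\ref{main} is a form of \cite[Lemma 5.14]{BS}.

None of the results of \cite{BS}, \cite{Marley} or \cite{Sharp} is used in our
proofs. The final comparison with depths in \cite[Theorem 5.21]{BS} is Faltings'
Annihilator Theorem, which is quoted there and is quoted here too.

\section{\sc Background on multi-graded modules}
\label{back}

\begin{ntn}\label{ntn}
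Throughout, $R=\bigoplus_{\bn\in\nn^r}R_{\bn}$ is a commutative Noetherian ring,
not assumed standard unless we say so. `Graded' means $\Z^r$-graded, $M$ is a
finitely generated graded $R$-module, and $\fb$ is a graded ideal. We write
$\sVar(\fb)$ for the set of graded primes containing $\fb$. For a graded module
$L$, set $\cS(L):=\{\bn\in\Z^r:L_{\bn}\neq0\}$, and let $L_{(\fp)}$ be the result
of inverting all homogeneous elements outside the graded prime $\fp$. Tuples of
integers are ordered componentwise, and $\max$ denotes the set of maximal
elements.

For $k\in\{1,\ldots,r\}$ and $\cQ\subseteq\{1,\ldots,r\}$, define graded ideals
\[
\fc_k:=\bigoplus_{n_k>0}R_{\bn},\qquad
\fa_{\cQ}:=\bigcap_{k\in\cQ}\fc_k,\qquad R_+:=\fa_{\{1,\ldots,r\}},
\]
where $\fa_{\emptyset}=R$. A prime containing $\fa_{\cQ}$ contains $\fc_k$ for
some $k\in\cQ$. The set of \emph{directions} of $\fb$ is
$\dir(\fb):=\{k:\fc_k\subseteq\sqrt{\fb}\}$.

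The ring $R$ is \emph{standard} if it is generated over $R_{\mathbf 0}$ by the
$R_{\mathbf e_k}$, where $\mathbf e_1,\ldots,\mathbf e_r$ are the unit vectors.
In that case $\fc_k=R_{\mathbf e_k}R$, so that $\dir(\fb)$ has the same meaning as
in \cite{BS}. Moreover $R_{\bm}R=\fc_1^{m_1}\cdots\fc_r^{m_r}$ for
$\bm\in\nn^r$, whence
\begin{equation}\label{rad}
\sqrt{R_{\bm}R}=\sqrt{\fa_{\cP(\bm)}},\qquad\text{where }
\cP(\bm):=\{k:m_k\neq0\}.
\end{equation}
\end{ntn}

\begin{rmds}\label{facts}
We use the following standard facts. For (i)--(iii), see \cite{GW} and
\cite[Chapters 13 and 14]{LC2}.
\begin{enumerate}
\item[(i)] Every non-zero graded module contains a homogeneous element whose
annihilator is a graded prime. Hence every finitely generated graded module has
a finite filtration whose factors are shifts of modules $R/\fp$, with $\fp$ a
graded prime.

\item[(ii)] Let $(E^\bullet,d^\bullet)$ be the minimal graded-injective
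resolution of $M$. Minimality means that every non-zero graded submodule of $E^i$
has non-zero intersection with $\Ker d^i$. As graded modules,
$H^i_{\fb}(M)=H^i(\Gamma_{\fb}(E^\bullet))$ and
$\Ext^i_R(R/\fp,M)=H^i((0:_{E^\bullet}\fp))$ for each graded prime $\fp$.

\item[(iii)] Let $\check C$ be the \v Cech complex of $R$ on a finite set of
homogeneous generators of $\fb$. It is concentrated in finitely many non-negative
cohomological degrees, its terms are finite direct sums of localizations $R_x$
with $x$ homogeneous, and $H^i_{\fb}(M)\cong H^i(\check C\otimes_RM)$ as graded
modules.

\item[(iv)] If $r=1$, then there is $t\in\Z$ such that $H^i_{R_+}(M)_n=0$ for
all $i$ and all $n\geq t$ \cite[Proposition 15.1.5]{LC}. For general $r$, grade
$R$ and $M$ by the $k$th coordinate alone. The irrelevant ideal is then $\fc_k$,
and (iii) shows that the regrading is compatible with local cohomology. We may
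therefore fix an integer $t_M$ such that
\[
H^i_{\fc_k}(M)_{\bn}=0\quad\text{for all $i$, $k$ and $\bn$ with }n_k\geq t_M.
\]
\end{enumerate}
\end{rmds}

\section{\sc Ends, anchor points and truncated resolutions}
\label{ends}

\begin{defs}\label{enddefs}
For $\emptyset\neq\cD\subseteq\{1,\ldots,r\}$, let
$\phi_{\cD}:\Z^r\lra\Z^{\cD}$ be the projection. The \emph{truncation} of a
graded module $L$ at $\ba\in\Z^{\cD}$ is
\[
L_{\geq\ba}:=\bigoplus_{\phi_{\cD}(\bn)\geq\ba}L_{\bn}.
\]
This is a graded submodule, because $R$ is $\nn^r$-graded, and truncation is an
exact functor.

Suppose that $\dir(\fb)\neq\emptyset$, and let $\fp\in\sVar(\fb)$, so that
$\dir(\fb)\subseteq\dir(\fp)$. Write $\phi(\fb):=\phi_{\dir(\fb)}$, and let
$\phi(\fp;\fb):\Z^{\dir(\fp)}\lra\Z^{\dir(\fb)}$ be the projection. As in
\cite[2.8 and 3.5]{BS}, the \emph{end} of $H^i_{\fb}(M)$ and the set of
\emph{$i$th level anchor points} of $\fp$ for $M$ are
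\begin{align*}
\nd(H^i_{\fb}(M))&:=\max\,\phi(\fb)\big(\cS(H^i_{\fb}(M))\big),\\
\anch^i(\fp,M)&:=\phi(\fp)\big(\cS(\Ext^i_R(R/\fp,M)_{(\fp)})\big).
\end{align*}
(In \cite{BS} the localization is performed before $\Ext$ is taken, which gives
the same graded module.)
\end{defs}

\begin{lem}\label{trunc}
Let $\emptyset\neq\cD\subseteq\dir(\fb)$, $\ba\in\Z^{\cD}$ and $j\in\nn$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $H^i_{\fb}(M)_{\geq\ba}\neq0$ for some $i\leq j$;
\item[(ii)] $\Gamma_{\fb}(E^i)_{\geq\ba}\neq0$ for some $i\leq j$;
\item[(iii)] $\big(\Ext^i_R(R/\fp,M)_{(\fp)}\big)_{\geq\ba}\neq0$ for some
$i\leq j$ and some $\fp\in\sVar(\fb)$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $J^\bullet:=\Gamma_{\fb}(E^\bullet)$, with $J^{-1}=0$. For
$\fp\in\sVar(\fb)$, the complex $(0:_{E^\bullet}\fp)$ is a subcomplex of
$J^\bullet$. Thus $H^i_{\fb}(M)$ and $\Ext^i_R(R/\fp,M)$ are both graded
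subquotients of $J^i$. Also $\fc_k\subseteq\fp$ for all $k\in\cD$, so that the
degree of a homogeneous element outside $\fp$ is killed by $\phi_{\cD}$. Hence
each of (i) and (iii) implies (ii).

Assume (ii), and take the least $i$ with $J^i_{\geq\ba}\neq0$. By minimality of
the resolution, $J^i_{\geq\ba}\cap\Ker d^i\neq0$. Choose a homogeneous element
$x$ of this module whose annihilator is a graded prime $\fp$. Since $x$ is
$\fb$-torsion, $\fp\supseteq\fb$. The choice of $i$ gives
\[
Rx\cap d^{i-1}(J^{i-1})\subseteq d^{i-1}(J^{i-1}_{\geq\ba})=0.
\]
So $Rx$, which consists of cocycles of $(0:_{E^\bullet}\fp)\subseteq J^\bullet$,
embeds in both $\Ext^i_R(R/\fp,M)$ and $H^i_{\fb}(M)$. The class of $x$ in the
former has annihilator $\fp$, and therefore survives localization at $\fp$. As
$\phi_{\cD}(\deg x)\geq\ba$, we obtain (i) and (iii).
\end{proof}

\begin{cor}\label{bound}
If $k\in\dir(\fb)$ and $n_k\geq t_M$, then $\Gamma_{\fb}(E^i)_{\bn}=0$, and hence
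$H^i_{\fb}(M)_{\bn}=0$, for all $i$.
\end{cor}

\begin{proof}
We have $\Gamma_{\fb}(E^i)\subseteq\Gamma_{\fc_k}(E^i)$. Apply Lemma \ref{trunc}
to the ideal $\fc_k$, with $\cD=\{k\}$ and $\ba=t_M$, and use \ref{facts}(iv).
\end{proof}

The next theorem is \cite[Theorem 3.6]{BS}, without the hypothesis that $R$ be
standard.

\begin{thm}\label{endthm}
Suppose that $\dir(\fb)\neq\emptyset$, and let $j\in\nn$. Then
\begin{align*}
\max\bigcup_{i=0}^j\nd(H^i_{\fb}(M))
&=\max\bigcup_{i=0}^j\phi(\fb)\big(\cS(\Gamma_{\fb}(E^i))\big)\\
&=\max\bigcup_{i=0}^j\ \bigcup_{\fp\in\sVar(\fb)}
\phi(\fp;\fb)\big(\anch^i(\fp,M)\big).
\end{align*}
\end{thm}

\begin{proof}
Take $\cD=\dir(\fb)$ and $\ba\in\Z^{\cD}$. By Corollary \ref{bound}, the set
$\phi(\fb)(\cS(H^i_{\fb}(M)))$ is bounded above, so that each of its members lies
below a member of $\nd(H^i_{\fb}(M))$. Therefore the three displayed unions
contain an element $\geq\ba$ exactly when (i), (ii), (iii) of Lemma \ref{trunc}
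hold, respectively. By that lemma, the three unions have the same downward
closure in $\Z^{\cD}$. A set has the same maximal elements as its downward
closure.
\end{proof}

\begin{rmk}
If a description by shifts is wanted, write
$E^i\cong\bigoplus_{\alpha\in\Lambda_i}{}^*E(R/\fp_\alpha)(-\bn_\alpha)$, where
${}^*E$ denotes graded-injective envelope \cite[\S1.3]{GW}. Then
$\Gamma_{\fb}(E^i)$ is the sum of the summands with $\fp_\alpha\supseteq\fb$. Such
a summand is a graded-essential extension of $(R/\fp_\alpha)(-\bn_\alpha)$, all of
whose supporting degrees project to $\phi(\fb)(\bn_\alpha)$. Its truncation at
$\ba\in\Z^{\dir(\fb)}$ is therefore non-zero exactly when
$\phi(\fb)(\bn_\alpha)\geq\ba$. So the set in Theorem \ref{endthm} also equals
$\max\{\phi(\fb)(\bn_\alpha):i\leq j,\ \alpha\in\Lambda_i,\
\fp_\alpha\supseteq\fb\}$.
\end{rmk}

\section{\sc A uniform vanishing result}
\label{van}

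The following theorem contains \cite[Theorem 4.2]{BS}, which was proved by
induction on $r$ using three regradings and a Mayer--Vietoris sequence. For
$\fb=R_+$, see also E. Hyry \cite[Theorem 1.6]{Hyry} and the more precise results
for standard gradings in \cite{CH}.

\begin{thm}
If $\fb\supseteq R_+$, then $H^i_{\fb}(M)_{\bn}=0$ for all $i$ and all
$\bn\geq\mathbf t:=(t_M,\ldots,t_M)$.
\end{thm}

\begin{proof}
Otherwise some $\Gamma_{\fb}(E^i)_{\geq\mathbf t}$ is non-zero, and so contains a
homogeneous element $x$ with prime annihilator $\fp\supseteq\fb\supseteq R_+$.
Then $\fp\supseteq\fc_k$ for some $k$, so that $x\in\Gamma_{\fc_k}(E^i)$. This
contradicts Corollary \ref{bound}.
\end{proof}

\section{\sc Finiteness dimensions and Koszul complexes}
\label{fin}

This section is independent of \S\S\ref{ends} and \ref{van}. Let
$\cQ\subseteq\{1,\ldots,r\}$; the empty set is allowed.

\begin{defs}\label{thin}
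A \emph{$\cQ$-domain} \cite[5.8]{BS} is a set of the form
\[
\bigcup_{k\in\cQ}\{\bn\in\Z^r:s_k\leq n_k<t_k\},\qquad\text{with integers }
s_k\leq t_k.
\]
We call a graded module $L$ \emph{$\cQ$-thin} if $\cS(L)$ is contained in a
$\cQ$-domain. Equivalently, $\cS(L)$ is covered by finitely many hyperplanes
$\{\bn:n_k=c\}$ with $k\in\cQ$ and $c\in\Z$. Shifts, graded subquotients and
extensions of $\cQ$-thin modules are $\cQ$-thin.

The \emph{$\cQ$-finiteness dimension} of \cite[5.15]{BS} and, for an ideal $\fa$,
Faltings' \emph{$\fa$-finiteness dimension} are
\begin{align*}
g^{\cQ}_{\fb}(M)&:=\inf\{i\in\nn:H^i_{\fb}(M)\text{ is not $\cQ$-thin}\},\\
f^{\fa}_{\fb}(M)&:=\inf\Big\{i\in\nn:
\fa\not\subseteq\sqrt{(0:_RH^i_{\fb}(M))}\Big\},
\end{align*}
where $\inf\emptyset=\infty$.
\end{defs}

\begin{lem}\label{loc}
Let $N$ be a finitely generated graded module with
$\fa_{\cQ}\subseteq\sqrt{(0:_RN)}$. Then $N_x$ is $\cQ$-thin for every homogeneous
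$x\in R$.
\end{lem}

\begin{proof}
By \ref{facts}(i) and exactness of localization, we may assume that $N=R/\fp$,
where $\fp$ is a graded prime containing $\fa_{\cQ}$. Then $\fp\supseteq\fc_k$ for
some $k\in\cQ$. If $x\in\fp$, then $N_x=0$. If not, then $\deg x$ and all of
$\cS(N)$ lie on the hyperplane $n_k=0$, and hence so does $\cS(N_x)$.
\end{proof}

For $z\in R_{\bd}$, let $K(z)$ be the complex $R\stackrel{z}{\lra}R(\bd)$, placed
in cohomological degrees $0$ and $1$. Let
$K(z_1,\ldots,z_s):=K(z_1)\otimes\cdots\otimes K(z_s)$ be the Koszul complex; all
tensor products are over $R$. Projection onto the $0$th term is a map of complexes
$K(z_1,\ldots,z_s)\lra R$.

\begin{lem}\label{kos}
Let $C$ be a complex of graded modules with $C^i=0$ for $i<0$, and let
$f\in\nn$. Suppose that the homogeneous elements $y_1,\ldots,y_s$ belong to
$\sqrt{(0:_RH^i(C))}$ for all $i<f$. Then there are positive powers
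$z_1,\ldots,z_s$ of $y_1,\ldots,y_s$ such that the projection
\[
H^i(K(z_1,\ldots,z_s)\otimes C)\lra H^i(C)
\]
is surjective for all $i<f$.
\end{lem}

\begin{proof}
Choose a power $z_1$ of $y_1$, of degree $\bd$ say, that annihilates $H^i(C)$ for
all $i<f$. Set $C':=K(z_1)\otimes C$. In the exact sequence
\[
H^{i-1}(C)(\bd)\lra H^i(C')\lra H^i(C)\xrightarrow{\ \pm z_1\ }H^i(C)(\bd),
\]
the last map is zero for $i<f$, so that the middle map is surjective. The sequence
also shows that $y_2,\ldots,y_s\in\sqrt{(0:_RH^i(C'))}$ for all $i<f$. Repeat the
step with $C'$ and $y_2$, and so on, and compose the $s$ surjections.
\end{proof}

\begin{thm}\label{main}
We have $g^{\cQ}_{\fb}(M)=f^{\fa_{\cQ}}_{\fb}(M)$.
\end{thm}

\begin{proof}
($\leq$) Let $L$ be a $\cQ$-thin module, with $\cS(L)$ covered by $u$ hyperplanes
as in \ref{thin}. Let $y$ be a non-zero homogeneous element of $\fa_{\cQ}$. Its
degree $\bd$ has $d_k>0$ for all $k\in\cQ$. So, for any $\bn\in\Z^r$, each of the
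hyperplanes contains at most one of the $u+1$ terms
$\bn,\bn+\bd,\ldots,\bn+u\bd$. One of these terms therefore lies outside $\cS(L)$,
and $y^uL_{\bn}=0$. Thus $\fa_{\cQ}\subseteq\sqrt{(0:_RL)}$.

($\geq$) Let $f\in\nn$ with $f\leq f^{\fa_{\cQ}}_{\fb}(M)$. Apply Lemma \ref{kos}
to the complex $\check C\otimes M$ of \ref{facts}(iii) and to homogeneous
generators $y_1,\ldots,y_s$ of $\fa_{\cQ}$. With $K:=K(z_1,\ldots,z_s)$, we obtain
graded surjections
\begin{equation}\label{surj}
H^i(\check C\otimes K\otimes M)\lra H^i_{\fb}(M)\qquad\text{for all }i<f.
\end{equation}
The Koszul cohomology modules $H^q(K\otimes M)$ are finitely generated and are
annihilated by $z_1,\ldots,z_s$. By flatness of $\check C^p$ and Lemma \ref{loc},
each of the modules
\[
H^q(\check C^p\otimes K\otimes M)\cong\check C^p\otimes H^q(K\otimes M)
\]
is $\cQ$-thin. Only finitely many of them are non-zero, so that one $\cQ$-domain
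$\X$ contains all their supporting degrees. In a degree $\bn\notin\X$, the bounded
double complex with columns $\check C^p\otimes K\otimes M$ has exact columns, and
hence exact total complex. By \eqref{surj}, $\cS(H^i_{\fb}(M))\subseteq\X$ for all
$i<f$.
\end{proof}

\begin{rmd}\label{falt}
For an ideal $\fa$ of $R$, set
\[
\lambda^{\fa}_{\fb}(M):=\inf\{\depth M_{\fp}+\height(\fb+\fp)/\fp:
\fp\in\Spec(R),\ \fp\not\supseteq\fa\}.
\]
One always has $f^{\fa}_{\fb}(M)\leq\lambda^{\fa}_{\fb}(M)$. By Faltings'
Annihilator Theorem \cite{Faltings}, in the extended form of
\cite[Corollary 3.8]{BRS}, equality holds when $R$ has a dualizing complex or is a
quotient of a regular ring.
\end{rmd}

We can now recover \cite[Proposition 5.18 and Theorem 5.21]{BS} in full.

\begin{cor}
Suppose that $R$ is standard.
\begin{enumerate}
\item[(i)] Let $\bm\in\nn^r$ and $f\in\nn$. Then
$R_{\bm}\subseteq\sqrt{(0:_RH^i_{\fb}(M))}$ for all $i<f$ if and only if
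$f\leq g^{\cP(\bm)}_{\fb}(M)$, and this holds if and only if a single
$\cP(\bm)$-domain contains $\cS(H^i_{\fb}(M))$ for all $i<f$.
\item[(ii)] Let $\emptyset\neq\cT\subseteq\nn^r$ and
$\fa:=\sum_{\bm\in\cT}R_{\bm}R$. Then
\begin{multline*}
\sup\{h\in\nn:H^i_{\fb}(M)\text{ is $\cP(\bm)$-thin for all $i<h$ and all }
\bm\in\cT\}\\
=\inf_{\bm\in\cT}g^{\cP(\bm)}_{\fb}(M)=f^{\fa}_{\fb}(M)
\leq\lambda^{\fa}_{\fb}(M).
\end{multline*}
The inequality is an equality if $R$ has a dualizing complex or is a quotient of a
regular ring.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{rad} and Theorem \ref{main},
$g^{\cP(\bm)}_{\fb}(M)=f^{R_{\bm}R}_{\fb}(M)$. This gives (i), since a finite union
of $\cP(\bm)$-domains is contained in a $\cP(\bm)$-domain. In (ii), the first
equality is a restatement of the definition. The second holds because an ideal
contains $\fa$ exactly when it contains $R_{\bm}$ for every $\bm\in\cT$. The
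remaining assertions are \ref{falt}.
\end{proof}

\begin{note}
A graded module has only finitely many supporting degrees exactly when it is
$\{k\}$-thin for every $k$. So Theorem \ref{main} shows, for standard and
non-standard $R$ alike, that $f^{\fc_1+\cdots+\fc_r}_{\fb}(M)$ is the infimum of the
$i$ for which $H^i_{\fb}(M)$ is not finitely graded. The case $r=1$ is Marley's
theorem.
\end{note}

\end{document}
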